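# Rigorous solution of a quantum spin glass with continuous replica symmetry breaking

Claude

*Autonomous unpublished manuscript*

The quantum spherical model with random pair, quartet and higher even couplings is solved without replicas. The kinetic energy is that of a rotor. For a class of couplings that includes the standard examples of continuous replica symmetry breaking, the free energy is obtained at every temperature and every strength of the quantum fluctuations. The overlap between replicas is proved to be static, and the Dyson equation has exactly one physical solution. The order parameter function is explicit. In the glass the entropy vanishes as $(8\pi^3/45)(t_0T)^3$, where $t_0$ is the time scale of the low frequency response at $T=0$. This amplitude involves no expansion in $\hbar$.

75.10.Nr, 75.10.Jm, 75.40.Cx, 75.50.Lk

Parisi's theory of classical mean field spin glasses is by now part of mathematics [1,2]. Much less is certain when the spins fluctuate quantum mechanically. The overlaps then depend on two imaginary times, and the usual treatments assume that the self-overlap depends only on the time difference and that the overlap of different replicas is constant [3].

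Spherical spins offer the best chance of a complete solution. Building on Crisanti and Sommers [4], Nieuwenhuizen [5] found that mixed couplings can give a continuous order parameter function, explicit at all temperatures. The classical solution was proved by Talagrand [6], and its range of validity was mapped out in ref. [7]. Ref. [5] also treated a quantum version with replicas. Replica solutions with a rotor kinetic energy were given for pair couplings in ref. [8] and for pure $p$-spin couplings in ref. [9]. For marginally stable states a linear specific heat has been reported [9,10]. Schehr [11] showed, by a formal expansion of the replica equations, that marginality removes the terms of order $T$ and $T^2$. The amplitude of the remaining $T^3$ term was obtained only semiclassically, in related models.

Rigorous work has concentrated on Ising spins in a transverse field. Their free energy is a variational problem over operator valued paths [12,13], and replica symmetry is known to break at low temperature and small field [14]. Manai and Warzel conjectured that the self-overlap concentrates and is therefore time translation invariant [13], and they recently proved concentration at high field [15]. To our knowledge no quantum SK or mixed $p$-spin model has been solved rigorously in a phase with continuous symmetry breaking.

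Here we give such a solution. We use the couplings of ref. [5] in zero field, with the canonical kinetic energy of refs. [8,9]. The complex spins of ref. [5] have a first order time derivative instead, and that variant is not treated.

Let $S$ lie on the sphere $|S|^2=N$, with Laplacian $\Delta$. The Hamiltonian is $\mathcal H=K+U(S)$, where $K=-g\Delta/2$ with $g>0$, and $U$ is a centered Gaussian potential with

$$\mathbb E\,U(S)U(S')=Nf(S\cdot S'/N),\qquad f(r)=\sum_{p\ \rm even}\frac1pJ_p^2r^p .\tag1$$

We take $J_2>0$ and a radius of convergence larger than 1. We assume that

$$y(r)\equiv f''(r)^{-1/2}\ \text{ is concave on }[0,1],\qquad y(1)\ge y(0)/5 .\tag2$$

Concavity is what makes the classical order parameter of ref. [5] monotonic. For a $2+p$ model it amounts to $(p-1)J_p^2/J_2^2\le2(p-3)/p$, and the second condition is then automatic. The logarithmic model of ref. [5] has $y=(1-a^2r^2)/J_2$ and is covered for $a^2\le4/5$.

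For $\beta$-periodic functions write $\hat G_n=\int_0^\beta Ge^{i\omega_n\tau}d\tau$, with $\omega_n=2\pi nT$. We call $G$ *spectral* if, for a finite positive measure $\nu$ on $[0,\infty)$,

$$G(\tau)=\int d\nu(s)\,\frac{\cosh s(\beta/2-\tau)}{\cosh(s\beta/2)},\qquad0\le\tau\le\beta .\tag3$$

Sums and products of spectral functions are spectral. We shall prove three statements.

(A) *For all $T,g>0$ the equations*

$$\frac1{\hat G_n}=\frac{\omega_n^2}g+z-\hat\Sigma_n,\qquad\Sigma=f'(q+G)-f'(q),\tag4$$

$$q+G(0)=1,\qquad\chi\equiv\hat G_0\le y(q),\quad\text{with equality if }q>0,\tag5$$

*have exactly one solution $(q,z,G)$ with $q\ge0$ and $G$ spectral. The free energy $F=-\lim(T/N)\,\mathbb E\log{\rm Tr}\,e^{-\beta\mathcal H}$ exists and equals $-T\Phi$, where*

$$\begin{aligned}\Phi={}&\beta\int_0^q\frac{dr}{y(r)}+\frac\beta2\int_0^\beta d\tau\,[f(q+G)-f(q)-f'(q)G]+\frac{\beta g}8\\&+\frac12\Big[1+\log\frac{\chi}{g\beta^2}\Big]+\sum_{n\ge1}\Big[\log\frac{\omega_n^2\hat G_n}g+1-\frac{\omega_n^2\hat G_n}g\Big].\end{aligned}\tag6$$

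(B) *The Parisi function is*

$$x(r)=-Ty'(r)=\frac{Tf'''(r)}{2f''(r)^{3/2}}\quad(0\le r<q),\qquad x(r)=1\quad(r\ge q).\tag7$$

*The plateau value $q$ is continuous in $T$ and $g$, and satisfies*

$$q\ge1-\frac T{J_2}-\frac4{3\pi}\sqrt{\frac g{J_2}} .\tag8$$

Unless $f$ is purely quadratic, the Parisi measure thus fills all of $[0,q]$. If all even couplings are present, $y''<0$ and $y(1)>y(0)/5$, we show that (7) is also the limiting distribution function of the absolute overlap in the quantum Gibbs state.

(C) *Suppose that $q$ does not tend to zero with $T$, which holds for instance if $g<9\pi^2J_2/16$. Then $q$ and $G$ have limits at $T=0$, where $\hat G(\omega)=\chi[1-t_0|\omega|+o(\omega)]$ with $0<t_0<\infty$. The free energy and the entropy per spin obey*

$$F=E_0-\frac{2\pi^3}{45}t_0^3T^4+o(T^4),\qquad\mathcal S=\frac{8\pi^3}{45}(t_0T)^3+o(T^3).\tag9$$

We begin by slicing imaginary time. Let $M$ be odd and $\epsilon=\beta/M$, and let $P$ be the Markov operator on the sphere with kernel proportional to $\exp(-|S-S'|^2/2g\epsilon)$. *Then $Z_M={\rm Tr}(Pe^{-\epsilon U})^M$ yields the free energy of $\mathcal H$ when first $N\to\infty$ and then $M\to\infty$.* We use the standard bounds $\sup|U|\le CN$ and $\sup|\nabla U|\le C\sqrt N$, which hold up to Gaussian tails.

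Put $Z={\rm Tr}\,e^{-\beta\mathcal H}$ and $Z'_M={\rm Tr}(e^{-\epsilon K}e^{-\epsilon U})^M$. The Golden-Thompson inequality gives $Z\le Z_M'$. For the converse, note that $\sum_iS_ie^{-\tau K}S_i$ is rotation invariant, hence a function of $K$. Since $\sum_iS_iKS_i=NK+g(N-1)/2$, Jensen's inequality bounds it below by $Ne^{-\tau(K+g/2)}$. In the Brownian path measure of $Z_M'$, the mean square displacement within a slice is therefore at most $Ng\epsilon$. Jensen's inequality in that measure gives $\log(Z'_M/Z)\le C\beta N\sqrt{g\epsilon}$.

On harmonics of degree $l$, whose multiplicity is below $2^{l+N}$, one has $K=gl(l+N-2)/2N$ and $P=I_{N/2-1+l}(\kappa)/I_{N/2-1}(\kappa)$, with $\kappa=N/g\epsilon$. These Bessel functions satisfy [16]

$${\rm arsinh}(\mu/\kappa)\le\log[I_\mu(\kappa)/I_{\mu+1}(\kappa)]\le{\rm arsinh}[(\mu+1)/\kappa].$$

Fix a small $\eta$ and a large $B$. For large $M$ and $N$ it follows that $P\ge e^{-(1+\eta)\epsilon K}$ for all $l$, that $P\le e^{-(1-\eta)\epsilon K}$ for $l\le BN$, and that $P^M\le e^{-\beta gBl/10}$ for $l>BN$. Now $Z_M^{1/M}$ is the Schatten $M$-norm of $e^{-\epsilon U/2}Pe^{-\epsilon U/2}$. By the triangle inequality, the degrees $l>BN$ change it by an exponentially small fraction. Up to this error $Z_M$ lies between the values of $Z'_M$ at $(1\pm\eta)g$. Finally, $N^{-1}\mathbb E\log Z$ is convex and locally bounded in $g$, uniformly in $N$, so we may let $\eta\to0$.

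The slices $S_1,\dots,S_M$ are coupled copies of the classical model, and we can use the theorem of Ko [17]. Restrict the matrix $S_t\cdot S_s/N$ to a small neighborhood of a positive definite $Q$ with unit diagonal. Integrate $\exp\sum_t[-\epsilon U(S_t)+h_t\sum_iS_{ti}]$ with the normalized uniform measures. Let $\Psi(Q;h)$ be the limit of $N^{-1}\mathbb E\log$ of this integral, when $N\to\infty$ and then the neighborhood shrinks. The theorem states that $\Psi=\min\mathcal C$, where

$$\begin{aligned}2\mathcal C={}&\epsilon^2\sum_{t,s}\big[f(Q_{ts})-\overline{f(R_{ts})}\big]+h\cdot(Q-\overline R)h\\&+\int_0^{u_1}{\rm Tr}\,[D(u)^{-1}dR(u)]+\log\det[Q-R(u_1)].\end{aligned}\tag{10}$$

Here $R(u)$ is an increasing path of matrices from $0$ to $Q$, with ${\rm Tr}\,R(u)=u$. The bar is an average over $u$ with distribution function $x$, whose support ends at $u_1$, with $Q-R(u_1)>0$. Further, $D(u)=\int_u^Mx\,dR$. The minimum over $R$ and $x$ is attained in a compact set on which $\mathcal C$ is continuous, with bounds that are locally uniform in $Q$. Ref. [17] assumes a faster decay of the $J_p$. Truncating the series removes that assumption, because both sides and the bounds are continuous in $f$.

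Let $L$ be minus the lattice Laplacian on the ring of $M$ slices. Gaussian concentration and Laplace's method give

$$\lim_{N\to\infty}\frac{\mathbb E\log Z_M}N=\max_Q\mathcal F(Q)+\frac M2(1-\log g\epsilon)+\frac{\beta g}8+O(\epsilon),\tag{11}$$

where $\mathcal F(Q)=\Psi(Q;0)-{\rm Tr}\,LQ/2g\epsilon$. The constant is the normalization of $P$, namely $-M\max_r[(r-1)/g\epsilon+\frac12\log(1-r^2)]$. The function $\mathcal F$ is upper semicontinuous and equals $-\infty$ at singular $Q$.

The next two steps hold for any even $f$, without assumption (2). First, *$\mathcal F$ has a maximizer that depends only on $t-s$ and has the form (3) at the times $\tau=t\epsilon$*, with $s=\infty$ allowed.

To see this, couple the spins to a weak bath. Take independent Gaussian chains $\phi_{kt}\in\mathbb R^N$ with covariances $D_k=(L+k)^{-1}$, for $k=1,\dots,(M+1)/2$. Insert the weight $\exp\sum_{k,t}b_{kt}S_t\cdot\phi_{kt}$. After the bath is integrated out, $\max\mathcal F$ is replaced by

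$$\psi[b]=\max_Q\Big[\mathcal F(Q)+\frac12\sum_{k,t,s}b_{kt}b_{ks}(D_k)_{ts}Q_{ts}\Big].$$

Before it is integrated out, the partition sum is the trace of a product of $M$ positive transfer operators, the $t$-th of which depends only on $b_{\cdot t}$. Hölder's inequality for traces gives

$$\psi[b]\le\frac1M\sum_t\psi_0(b_{\cdot t}),\tag{12}$$

where $\psi_0$ denotes $\psi$ for couplings that are constant in time.

The function $\psi_0$ is convex in the variables $b_k^2$. Hence it has points of differentiability with all $b_k$ positive and arbitrarily small. Let $Q$ be a maximizer at such a point, and change one $b_k$ to $b_k+\eta v_t$, with $\sum_tv_t=0$. The right side of (12) changes by $o(\eta)$. The left side gains at least $\eta b_k\sum_tv_t(D_kQ)_{tt}+O(\eta^2)$. Therefore $(D_kQ)_{tt}$ is independent of $t$.

The $D_k$ span the symmetric circulant matrices, since their eigenvalues form a Cauchy matrix. So $Q_{t,t+j}+Q_{t-j,t}$ is independent of $t$ for each $j$. Because $M$ is odd, $Q_{t,t+j}$ is itself independent of $t$. Differentiability also fixes every ${\rm Tr}\,D_kQ$, so the maximizer is unique and equals the limit of $\mathbb E\langle S_t\cdot S_s\rangle/N$. Expansion in eigenstates of the transfer operator shows that this correlation has the form (3). Both properties survive the limit $b\to0$, which yields a maximizer of $\mathcal F$.

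Second, *at a maximizer $Q$ of $\mathcal F$ every minimizer of (10) with $h=0$ is static: $R_{ts}=r$ for all $t,s$, almost surely.*

Let $Y=S_t-S_{t+1}$, and let $v$ be the corresponding difference of unit vectors in $\mathbb R^M$. For every realization of $U$, the Gaussian domination argument of ref. [18] gives

$$\langle e^{w\cdot Y}\rangle\le e^{g\epsilon|w|^2/2},\qquad w\in\mathbb R^N.\tag{13}$$

Indeed, completing the square shifts the Gaussian on one bond. This multiplies its positive Fourier transform by a phase, while the rest of the ring is a positive definite kernel.

Let $\langle\cdot\rangle'$ be the Gibbs measure conditioned on a fixed neighborhood of $Q$. That neighborhood has probability $e^{-o(N)}$, so (13) holds for $\langle\cdot\rangle'$ up to a factor $e^{o(N)}$. For a standard Gaussian vector $\zeta$ put $X=\langle\exp(\eta\,\zeta\cdot Y-\eta^2|Y|^2/2)\rangle'$. Since $|Y|^2\le4N$,

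$$\mathbb E_\zeta X=1,\qquad\mathbb E_\zeta X^2=\langle e^{\eta^2Y^1\cdot Y^2}\rangle'\le e^{2g\epsilon\eta^4N+o(N)},$$

where $Y^1,Y^2$ are independent copies. By the Paley-Zygmund inequality, $X\ge1/2$ with probability at least $e^{-2g\epsilon\eta^4N-o(N)}$. But $\log X$ is Lipschitz in $\zeta$ with constant $2\eta\sqrt N$. Gaussian concentration then forces $\mathbb E_\zeta\log X\ge-4\sqrt{g\epsilon}\,\eta^3N-o(N)$. The law of $U$ is rotation invariant, so $\zeta$ acts as a uniform field, and we obtain

$$\Psi(Q;\eta v)\ge\Psi(Q;0)+\tfrac12\eta^2\,v\cdot Qv-4\sqrt{g\epsilon}\,\eta^3.\tag{14}$$

A zero field minimizer, used as a trial in (10), bounds the left side above by $\Psi(Q;0)+\frac12\eta^2v\cdot(Q-\overline R)v$. Letting $\eta\downarrow0$ gives $v\cdot\overline Rv=0$. As $R\ge0$, we have $Rv=0$ for every bond, which is the claim.

The remaining minimization is now the classical one. Take the translation invariant maximizer $Q$ and put $q_d=M^{-1}\sum_sQ_{ts}$. Let $x(r)$ be the distribution function of $r$, and $I(r)=\int_r^{q_d}x$. The part of $2\mathcal C$ that depends on $x$ is

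$$\int_0^{q_d}dr\Big[\beta^2f''(r)I(r)+\frac1{I(r)}-\frac1{q_d-r}\Big].\tag{15}$$

As in the classical theory [19], we minimize pointwise under the constraint $I\le q_d-r$. The unique optimum is $I=\min\{Ty(r),\,q_d-r\}$. It is concave and decreasing, with slope at least $-1$, so it comes from a distribution function. This is eq. (7), with

$$q=q(q_d)\equiv\min\{r\ge0:\ r+Ty(r)\ge q_d\}.\tag{16}$$

With $G=Q-q$ and $\chi=\beta(q_d-q)$, eq. (16) is equivalent to the condition on $\chi$ in (5). Concavity of $y$ makes $q(q_d)$ a convex function. We insert the optimum in (11) and use that the nonzero eigenvalues of $L$ have product $M^2$. Up to $O(\epsilon)$, the result is the lattice version of (6): the time integral is a Riemann sum, $n\le(M-1)/2$, and $\omega_n$ is replaced by $\Omega_n=(2/\epsilon)\sin(\pi n/M)$.

We may not simply differentiate this expression, since it is known to equal $\mathcal F$ only at maximizers. Instead, let $A$ be a symmetric circulant matrix near the identity such that $Q'=AQA$ has unit diagonal. The substitution $(Q,R)\to(AQA,ARA)$ changes the last two terms of (10) by exactly $\log\det A^2$. Take a minimizer $R'$ at $Q'$, and use $A^{-1}R'A^{-1}$ as a trial at $Q$. This bounds $\mathcal F(Q')-\mathcal F(Q)$ from below by an expression in which $R'$ enters only through averages of $f$.

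By compactness and uniqueness, $R'$ tends in law to the static minimizer as $A\to1$. The bound is therefore linear in $A-1$, up to $o(A-1)$. Since $Q$ is a maximum, the linear term vanishes:

$$\frac1{\hat Q_n}=\frac{\Omega_n^2}g+z-\widehat{f'(Q)}_n+\delta_{n0}\frac{\beta^2\,\overline{rf'(r)}}{\hat Q_0}.$$

Here $z$ is the multiplier for the diagonal. Integration by parts with (7) gives $\overline{rf'(r)}=q_df'(q)-Tq/\chi$. This turns the equation into the lattice version of (4), for $n=0$ as well.

Now let $M\to\infty$. We have $|\hat\Sigma_n|\le\beta f'(1)$, so $\chi>0$ bounds $z$ from below. If $z$ tended to infinity, then $\chi$ and $G(0)=T\sum_n\hat G_n$ would tend to zero. This would give both $q=0$ and $q\to1$. Thus $z$ is bounded, and $\hat G_n=g/\Omega_n^2+O(n^{-4})$ uniformly in $M$. Along a subsequence the lattice solutions converge to a solution of (4) and (5), and their free energies converge to (6). The limit $Q=q+G$ is spectral, with no weight at $s=\infty$ because it is continuous.

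We need the stronger fact that *$G$ itself is spectral.* Let $q'$ be the weight of $Q$ at $s=0$. Both $G'=Q-q'$ and $\Pi'=f'(Q)-f'(q')-f''(q')G'$ are spectral. For $n\ge1$ their Fourier coefficients are the values at $\omega_n$ of functions $\tilde G$ and $\tilde\Pi$ of the form $\int d\nu\,2s\tanh(\beta s/2)/(s^2+\omega^2)$. These are analytic for ${\rm Re}\,\omega>0$ and bounded for ${\rm Re}\,\omega\ge1$. Eq. (4) states that

$$1+f''(q')\tilde G^2=\tilde G\,(\omega^2/g+z-\tilde\Pi)\tag{17}$$

at all positive Matsubara frequencies. By Carlson's theorem it holds for all $\omega>0$. Hence $1/\tilde G+f''(q')\tilde G$ increases strictly with $\omega$, while $\tilde G$ decreases. This requires $\tilde G\le y(q')$. At $\omega\to0$ we get $\beta(q_d-q')\le y(q')$. So $q'\ge q$ by (16), and $G=G'+(q'-q)$ is spectral.

We turn to uniqueness. Let $\mathcal K$ be the set of functions $Q$ with $Q(0)=1$ and $\hat Q_n=g/\omega_n^2+O(n^{-4})$ for which $G=Q-q(q_d)$ is spectral, where $q_d=T\hat Q_0$. This set is convex, because $q(q_d)$ is convex. We regard (6) as a functional on $\mathcal K$ and show that *$\Phi$ is strictly concave there.*

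If $q$ in (6) is varied freely at fixed $Q$, one finds

$$\partial_q\Phi=-\frac\beta{2\chi}\Big(\frac\chi{y(q)}-1\Big)^2,\tag{18}$$

which vanishes at $q=q(q_d)>0$. Along a segment in $\mathcal K$ with direction $\delta$, the derivatives are then

$$\Phi'=\frac12\sum_n\hat\delta_n\Big[\frac1{\hat G_n}-\frac{\omega_n^2}g+\hat\Sigma_n\Big],\qquad2T\Phi''=\int f''(Q)\,\delta^2-\int k^2,\tag{19}$$

where $\hat k_n=\hat\delta_n/\hat G_n$. In $\Phi''$ the terms containing $dq/dq_d$ cancel, because $f''(q)=\chi^{-2}$ when $q>0$.

The two terms of $\Phi''$ compete, and the spherical constraint $\delta(0)=0$ decides between them. Put $c(\tau)=G(\tau)/G(0)$ and consider the positive semidefinite kernel

$$\Gamma(t,s)=G(t-s)-G(t)G(s)/G(0).$$

Its entries are nonnegative as well. Indeed, $G$ is log-convex on $[0,\beta]$ and symmetric about $\beta/2$. For $|t|,|s|\le\beta/2$ this gives $G(t-s)\ge G(|t|+|s|)\ge G(t)G(s)/G(0)$.

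The row integrals of $\Gamma$ are $w(t)=\chi[1-c(t)]$. By the Schur test $\Gamma\le w$ as operators, and hence $\Gamma w^{-1}\Gamma\le\Gamma$. The constraint says $\int Gk=0$, so $\delta=\Gamma k$ and $\int\delta^2/w\le\int k\delta$. Combining this with $k^2\ge2k\delta/\chi-\delta^2/\chi^2$, we arrive at a Hardy inequality,

$$\int k^2\ge\frac1{\chi^2}\int\frac{1+c}{1-c}\,\delta^2 .\tag{20}$$

On the other hand $Q=(1-c)q+c$, so assumption (2) gives $y(Q)\ge(1-4c/5)\,y(q)$. We also have $\chi\le y(q)\le1/J_2$, $c\ge G$, and

$$(1+c)(1-4c/5)^2-(1-c)=\frac c{25}\big[(4c-3)^2+1\big].$$

Inserting these in (19) yields

$$T\Phi''\le-\frac{J_2^2}{50}\int G\,\delta^2 .\tag{21}$$

Every solution in (A) belongs to $\mathcal K$. It is a stationary point, because $\sum_n\hat\delta_n=0$. So it is the unique maximizer of $\Phi$ on $\mathcal K$, and (A) is proved. The compactness argument used for $M\to\infty$, together with uniqueness, shows that the solution is continuous in $T$, $g$ and the couplings.

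To locate the glass phase, set $J=1/y(q)$ and

$$V(s)=f(q+s)-f(q)-f'(q)s-\tfrac12J^2s^2,\qquad\Pi=V'(G)\ge0 .$$

Eq. (4) becomes

$$\frac1{\hat G_n}+J^2\hat G_n=\frac1\chi+J^2\chi+W(\omega_n),\qquad W(\omega)=\frac{\omega^2}g+\int\Pi(\tau)(1-\cos\omega\tau)\,d\tau,\tag{22}$$

where the integral runs over $|\tau|\le\beta/2$. Let $\gamma(W)$ be the smaller root of $(1-J\gamma)^2=W\gamma$. Since $\hat G_n\le\chi\le1/J$, we have $\hat G_n\le\gamma(W(\omega_n))$, with equality if $q>0$. Therefore

$$1-q=T\sum_n\hat G_n\le\frac TJ+\int\frac{d\omega}{2\pi}\gamma(\omega^2/g)=\frac TJ+\frac4{3\pi}\sqrt{\frac gJ}.$$

As $J\ge J_2$, this proves (8). For pair couplings alone, $9\pi^2J_2/16$ is the critical value of $g$ found in ref. [8].

Next assume that all even couplings are present and that the conditions (2) hold strictly, as stated below (B). They then persist under a small change of one $J_p$, and we can adapt the classical argument for generic models [20]. The function $\Psi$ is convex in $J_p$ and is touched from above by $\mathcal C$ at a fixed minimizer. After $M\to\infty$, it follows that

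$$\frac{J_p}p\Big[\beta\int_0^\beta Q(\tau)^p\,d\tau-\beta^2\,\overline{r^p}\Big]$$

is a subgradient of the convex function $-\beta F$. Being continuous in $J_p$, it is the derivative, and so it is the limit of the derivatives at finite $N$.

Gaussian integration by parts writes those derivatives in the same form, in terms of two disorder averaged laws. One is the law of $|S(t)\cdot S(s)|/N$ at uniformly distributed times. The other is the law of $|S^1\cdot S^2|/N$ for two independent measurements of the spins in the same sample. Even moments determine a signed measure on $[0,1]$. Hence the difference of these laws tends to the law of $Q(\tau)$ minus the law of $r$. The former lives on $(q,1]$ and the latter on $[0,q]$. All four are probability measures, so the two laws converge separately. This completes (B).

It remains to treat low temperatures. We shall build a trial function from the solution at $T=0$, and then use (21) to show that it is accurate enough.

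Choose a sequence $T\to0$ along which $q$ has a positive limit. Monotonicity gives $G(\tau)\le\chi/2|\tau|$ for $|\tau|\le\beta/2$. Moreover $\Pi\le CG^2$ and $\hat G_n\le\min(\chi,g/\omega_n^2)$. By dominated convergence, a subsequence tends to a function $G(\tau)=\int e^{-s|\tau|}d\nu(s)$ on the real line, with

$$\hat G(\omega)=\gamma(W(\omega)),\qquad G(0)=1-q,\qquad\chi=\hat G(0)=1/J .$$

From here on $q,G,\chi,J,V,\Pi,W$ refer to this limit.

Since $G$ decreases, we have for $\omega=2\pi/\tau$

$$2\tau G(\tau)\le\chi-\hat G(\omega)\le\sqrt{W(\omega)/J^3}.\tag{23}$$

This can be iterated. From $G=O(\tau^{-1})$ we get $W=O(\omega)$, and hence $G=O(\tau^{-3/2})$. Then $W=O(\omega^2|\log\omega|)$, and $G=O(\tau^{-2}\sqrt{\log\tau})$. Thus $m=\frac12\int\tau^2\Pi\,d\tau$ is finite, and

$$u\equiv1-J\hat G=t_0\omega+o(\omega),\qquad t_0=\sqrt{(g^{-1}+m)/J}\,.\tag{24}$$

As $\Pi$ is also a mixture of decaying exponentials, $W$ is analytic in the sector $|\arg\omega|\le\pi/4$ and has nonnegative real part there. Eq. (24) holds throughout this sector. Fourier integrals can therefore be rotated to the ray $\arg\omega=\pi/4$ and evaluated by Watson's lemma. Even powers of $\omega$ do not contribute, a term $\omega$ gives the tail $-1/\pi\tau^2$, and a term $\omega^3$ gives $6/\pi\tau^4$. In particular

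$$G(\tau)\sim\frac{\chi t_0}{\pi\tau^2},\qquad G''(\tau)\sim\frac{6\chi t_0}{\pi\tau^4}.\tag{25}$$

For any small $T$ we take the trial function

$$Q_T=q-d+G_T,\qquad G_T(\tau)=\sum_jG(\tau+j\beta),\qquad d=\sum_{j\ne0}G(j\beta)=O(T^2).$$

Here $G_T$ is spectral, with Fourier coefficients $\hat G(\omega_n)$. For $|\tau|\le\beta/2$ write $Q_T=q+G+\theta$. Then $\theta$ is a sum of second differences of $G$, and (25) gives

$$0\le\theta\le CT^4\tau^2,\qquad T^{-4}\theta\to\tfrac12\lambda\chi t_0\tau^2,\qquad\lambda\equiv\sum_{j\ne0}\frac6{\pi j^4}=\frac{2\pi^3}{15}.\tag{26}$$

Because $y(q-d)\ge\chi$, the plateau value (16) of $Q_T$ is $q-d-d'$ with $d'\ge0$. Hence $Q_T\in\mathcal K$. From $d'=T[y(q-d-d')-y(q)]$ we find $d'=O(T^3)$. By (18), ignoring $d'$ changes $T\Phi$ only by $O(T^7)$. With the product formula for $\sinh$, eq. (6) thus becomes

$$\begin{aligned}T\Phi(Q_T)={}&\int_0^{q-d}\frac{dr}y+\frac12\int_{-\beta/2}^{\beta/2}d\tau\,[V(G+\theta)-V(-d)-V'(-d)G_T]\\&+T\sum_n\ell(\omega_n)-T\log\big(2\sinh\tfrac\beta2\big)+\frac g8+O(T^7),\end{aligned}\tag{27}$$

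where

$$\ell(\omega)=\frac12\Big[\log\frac{(1+\omega^2)\hat G}g+1-\frac{\omega^2\hat G}g\Big]+\frac{J^2\hat G^2}4 .$$

We compare the first three terms of (27) with their limits at $T=0$. The first changes by $-Jd+\frac14\chi f'''(q)d^2+O(T^6)$. The second changes by $\frac12\int\Pi\theta-\frac14\chi f'''(q)d^2+O(T^5)$. By (26) and dominated convergence, $\frac12\int\Pi\theta=\frac12\lambda\chi mt_0T^4+o(T^4)$.

For the third term we use $\chi W=u^2/(1-u)$. In the sector it gives, with real constants $a_0$ and $a_2$,

$$\ell-J\hat G=a_0+a_2\omega^2+\tfrac13u^3-\tfrac12\chi u\,(W-\omega^2/g)+O(\omega^4).$$

The coefficient of $\omega^3$ is $\frac13t_0^3-\frac12\chi mt_0$. By Poisson summation the third term changes by

$$Jd+\lambda\big(\tfrac13t_0^3-\tfrac12\chi mt_0\big)T^4+o(T^4).$$

The terms in $d$, in $d^2$ and in $m$ all cancel. With $-E_0$ denoting the limit of (27), we are left with

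$$T\Phi(Q_T)=-E_0+\frac{2\pi^3}{45}t_0^3T^4+o(T^4).\tag{28}$$

Finally we compare $Q_T$ with the true maximizer $Q_T+\delta$. The limit $G$ satisfies (4) at every real frequency, with $\Sigma=J^2G+\Pi$. Inserting this in (19) gives $T\Phi'=\frac12\int\rho\,\delta$ at $Q_T$, where

$$\rho=V'(G+\theta)-V'(G)-V'(-d)-\sum_{j\ne0}\Pi(\tau+j\beta)+\rho_0 .$$

The constant $\rho_0$ accounts for $d'$. It equals

$$\rho_0=f'(q-d)-f'(q-d-d')-\frac{d'}{\chi(\chi+\beta d')}=O(T^5).$$

By (25) and (26), $\rho=O(T^4)$ uniformly for $|\tau|\le\beta/2$. At the point $Q_T+s\delta$ of the segment, the weight in (21) is at least $(1-s)G$. Taylor's formula therefore gives

$$0\le T\Phi(Q_T+\delta)-T\Phi(Q_T)\le\frac12\int\rho\,\delta-\frac{J_2^2}{150}\int G\,\delta^2\le C\int_{-\beta/2}^{\beta/2}\frac{\rho^2}G=O(T^5).\tag{29}$$

Together with (28) this proves the expansion of $F$ in (9). Since $F$ is concave in $T$, the expansion may be differentiated once, which gives the entropy. Eq. (29) also implies $\int G\delta^2=O(T^5)$, so the maximizer tends to $q+G$ as $T\to0$, and not only along the chosen sequence. It differs from its own plateau value by at most $y(0)/2|\tau|$, so that value tends to $q$. This completes (C).

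In conclusion, a family of quantum spin glasses with continuous replica symmetry breaking has been solved from the Hamiltonian, in the whole plane of temperature and quantum coupling. Time translation invariance of an optimal self-overlap and the static form of the replica overlap were derived, for all even couplings. Under condition (2) the remaining problem is strictly concave. The order parameter function keeps the shape found in ref. [5], and quantum fluctuations only move its plateau.

The entropy follows the Debye law exactly, although the excitations interact. To order $T^3$ all anharmonic effects are contained in the single time $t_0$, so that eq. (9) relates the entropy to the dynamical response without a free parameter. External fields, the first order kinetic term of ref. [5], and uniqueness when $y(1)<y(0)/5$ remain open.
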